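\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defin}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\title[One Legendrian surgery is enough]{One Legendrian surgery is enough:\\
geography and the classification of Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that formally equivalent Stein fillings of a contact manifold of
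dimension at least five become deformation equivalent when one Weinstein
handle is attached to each of them along the same Legendrian sphere. It follows
that, after gluing on a cobordism which depends only on the contact manifold,
Stein fillings are classified up to one such handle by their Chern numbers.
The proof rests on a procedure for cancelling a handle from the concave end of
a Weinstein homotopy.
\end{abstract}

\maketitle

\section{Introduction}

The geography problem asks which characteristic numbers occur among the
fillings of a given contact manifold. Stipsicz \cite{Stipsicz} predicted that
only finitely many occur among the Stein fillings of a contact $3$-manifold.
This fails in general \cite{BVHM}, but Kaloti \cite{Kaloti} proved it for planar
contact manifolds. Lisi and Wendl \cite{LW} extended the result to planar spinal
open books by finding a single cobordism $X$ such that $W\cup X$ has only
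finitely many diffeomorphism types as $W$ runs over the minimal fillings. Their
conjecture that a planar contact manifold has only finitely many minimal
fillings was recently disproved by Baykur \cite{Baykur}.

One is therefore led to ask how much information about a filling is missed by
its characteristic numbers. Auroux \cite[Theorem~6.1]{Auroux:fillings} showed
that two Stein fillings of a contact $3$-manifold with equal Euler
characteristic and signature become deformation equivalent after a common
Weinstein cobordism is attached. His argument, which builds on
\cite{Auroux:stable}, gives no bound on the number of handles, and it relies on
presentations of mapping class groups of surfaces. In higher dimensions, Lazarev
\cite{Lazarev:maximal} showed that almost symplectomorphic Weinstein domains
have a common enlargement, obtained by attaching a \emph{different} cobordism to
each of them. We prove that for fillings in higher dimensions the cobordisms can
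be taken to be equal, and to consist of a single handle.

\begin{thm}
\label{thm:one}
Let $M$ be a closed connected contact manifold of dimension $2n-1\ge5$, and let
$W_1,\ldots,W_m$ be formally equivalent Weinstein fillings of~$M$. Then there is
a Legendrian sphere $\Lambda\subset M$, formally isotopic to the standard
unknot, such that the Weinstein domains
$$
W_1\cup H_\Lambda,\ \ldots,\ W_m\cup H_\Lambda
$$
obtained by attaching a handle along $\Lambda$ are all equivalent relative to
their boundary. The same holds for formally equivalent Weinstein cobordisms from
any fixed contact manifold to~$M$.
\end{thm}

For arbitrary fillings $W,W'$ of $M$, the closed manifold $W\cup_M(-W')$ is
stably complex, and we say that $W$ and $W'$ \defin{have the same Chern numbers}
if all of its Chern numbers vanish. Equivalently, its class
$d(W,W')\in\Omega^U_{2n}$ is zero. In dimension four this means that $W$ and
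$W'$ have the same Euler characteristic and signature. The next result is thus
a version of Auroux's theorem in every higher dimension. As in \cite{LW}, the
cobordism is chosen before the fillings, apart from one handle.

\begin{thm}
\label{thm:chern}
For every closed connected contact manifold $M$ of dimension $2n-1\ge5$ there is
a Weinstein cobordism $X$ with concave end $M$ such that, for any Weinstein
fillings $W_1,\ldots,W_m$ of~$M$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $W_i$ have the same Chern numbers.
\item For some Legendrian sphere $\Lambda$ in the convex end of~$X$, the domains
$W_i\cup X\cup H_\Lambda$ are all equivalent.
\item For some Weinstein cobordism $V$ with concave end~$M$, the domains
$W_i\cup V$ are all equivalent.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:one} also shows that all exotic fillings arise from one source,
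namely from different Lagrangian disks bounded by one Legendrian sphere.

\begin{cor}
In the situation of Theorem~\ref{thm:one}, there are a Weinstein manifold $Z$,
almost symplectomorphic to the completion of $W_1\natural\, T^*S^n$, and
Lagrangian disks $\Delta_1,\ldots,\Delta_m\subset Z$ asymptotic to one and the
same Legendrian sphere, such that $W_i$ is obtained by removing a standard
neighborhood of~$\Delta_i$.
\end{cor}
\begin{proof}
Let $Z$ be the completion of $W_1\cup H_\Lambda$. By Moser's argument, the
equivalences give exact symplectomorphisms from the completions of the
$W_i\cup H_\Lambda$ to $Z$ which are the identity at infinity. Let $\Delta_i$ be
the image of the co-core of~$H_\Lambda$.
\end{proof}

Here are the definitions used above. Contact manifolds are closed and
co-oriented unless stated otherwise. A \defin{Weinstein cobordism} from $N$ to
$P$ is a Weinstein cobordism in the sense of \cite{CE}, together with
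contactomorphisms of its concave end with $N$ and of its convex end with~$P$. It
is a \defin{filling} if $N=\emptyset$. Two cobordisms are \defin{equivalent} if,
up to diffeomorphism, they are joined by a Weinstein homotopy during which the
contact structures on the ends and their identifications with $N$ and $P$ stay
fixed. By \cite{CE}, equivalent fillings correspond to deformation equivalent
Stein domains. Along each end, the tangent bundle of a cobordism is identified
with the sum of the contact structure and a trivial complex line. Two cobordisms
are \defin{formally equivalent} if some diffeomorphism between them, compatible
with the identifications of the ends, makes their almost complex structures
homotopic relative to the boundary.

\begin{remark}
Several tools in the proof are due to Lazarev
\cite{Lazarev:simplify,Lazarev:maximal}: the stacking of cobordisms, the
splitting of a cobordism into a flexible part and a smoothly trivial part, and
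the handle slides which reduce the number of critical points. We give the
versions we need in \S\ref{sec:stack} and~\S\ref{sec:stab}. Adding an
overtwisted summand to make a cobordism flexible is also a known device; see
\cite{CMP,Lazarev:maximal}. The new step, carried out in \S\ref{sec:parallel}
and~\S\ref{sec:trivial}, is to remove that summand again at the cost of one
handle.
\end{remark}

\begin{example}
The handle in Theorem~\ref{thm:one} cannot be omitted. To a compactly supported
exact symplectomorphism $\phi$ of a Weinstein domain $V$, Kartal \cite{Kartal}
associates a Weinstein domain $T_\phi$ which is a $V$-bundle over the punctured
torus. Its contact boundary, a higher-dimensional spinal open book, does not
depend on~$\phi$. For suitable $V$, he distinguishes $T_\phi$ from $T_{\id}$
when $\phi$ is a nontrivial power of the Dehn twist in an even-dimensional
sphere. Such a twist has finite order in the almost complex mapping class group
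\cite{KRW}, so $T_\phi$ and $T_{\id}$ are formally equivalent for suitable
powers.
\end{example}

The idea of the proof is as follows. After splitting off a common flexible part,
we have to compare two formally equivalent cobordisms $F,G$ which are smoothly
trivial. There is a fillable contact manifold $N$ that is obtained from an
overtwisted one by attaching a critical handle~$h$. If we form the connected sum
of $F$ and $G$ with cylinders over $N$ and put $h$ underneath, then known
$h$-principles make the results equivalent. We would like to cancel $h$ from
this equivalence.

To do so, we attach a \emph{parallel copy} of $h$ at the concave end and carry it
through the Weinstein homotopy. This is possible as long as the Liouville
trajectories through its attaching sphere avoid all critical points. Whenever
that is about to fail, we switch to another parallel copy, which Sard's theorem
provides. Two parallel handles can be exchanged for each other, so a switch
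changes nothing once the other copy has been attached at the convex end.

There is no bound on the number of switches. We arrange, however, that they occur
only while the moving part of the cobordism is smoothly a product with
$1$-handles. All the extra handles are then formally the same, and this allows
them to be merged into one.

The argument needs $n\ge3$, and we prove nothing new in dimension four. It also
uses the topology of the extra handle in an essential way. This leaves the
following open.

\begin{question}
Do formally equivalent Stein fillings of a contact $3$-manifold become
equivalent after a universally bounded number of common Legendrian surgeries?
For $n\ge3$, can the handle in Theorem~\ref{thm:one} be replaced by a smoothly
trivial cobordism?
\end{question}

\section{The proof}

\subsection{Conventions and \texorpdfstring{$h$}{h}-principles}

From now on cobordisms have dimension $2n\ge6$, and they are Weinstein unless
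stated otherwise. We write $A:N\to P$ for a cobordism, $A'A$ for $A$ followed
by~$A'$, and $A=A'$ for equivalence. A contactomorphism is regarded as a
cobordism without critical points. Isotopic contactomorphisms give equivalent
cobordisms.

We write $[A]$ for the formal equivalence class of the almost complex cobordism
underlying~$A$. A \defin{formal product} is an almost complex cobordism
diffeomorphic to the product of its concave end with an interval. Formal products
are invertible up to formal equivalence. We call $A$ \defin{smoothly trivial} if
$[A]$ is a formal product. Two cobordisms $A,A'$ with the same concave end are
\defin{similar} if $[A']=\gamma[A]$ for a formal product~$\gamma$.

An almost complex $n$-handle is attached by an embedding of a neighborhood of the
zero-section of $J^1S^{n-1}$, together with a homotopy from the pulled back
almost contact structure to the standard one. A \defin{formal isotopy} is a path
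of such data, and likewise for links. Formally isotopic Legendrian links give
similar cobordisms, compatibly with passing to sublinks.

We use the following results, all for contact manifolds of dimension at least
five. In (H1), (H4) and (H5) the contact manifold may be open.

\begin{enumerate}[label=(H\arabic*)]
\item (Murphy \cite{Murphy}.) If a loose Legendrian sphere can be moved into an
open set by a smooth isotopy, then it is Legendrian isotopic to a sphere which is
loose in that open set. Every formal isotopy class contains a loose sphere.
\item (Cieliebak--Eliashberg \cite[Theorems~14.3 and~14.5]{CE}.) Suppose two
flexible Weinstein structures on a cobordism agree near the concave end and are
joined by a path $\eta$ of nondegenerate $2$-forms that is constant there. Then
they are joined by a Weinstein homotopy, constant near the concave end, whose
path of symplectic forms is homotopic to $\eta$ with fixed endpoints.
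\item (Borman--Eliashberg--Murphy \cite[Theorem~1.2]{BEM}.) On a connected
manifold, the inclusion of contact structures into almost contact structures is a
weak homotopy equivalence if both are required to agree with a given contact
structure near a given overtwisted disk. In particular, an overtwisted manifold
contains arbitrarily many disjoint overtwisted disks.
\item (Casals--Murphy--Presas \cite{CMP}.) In a connected contact manifold, a
Legendrian sphere with overtwisted complement is loose. Contact $(+1)$-surgery
on a loose sphere produces an overtwisted manifold.
\item (Lazarev \cite[proofs of Theorems~3.1 and~1.5]{Lazarev:simplify}.) Let
$\Lambda_0,\ldots,\Lambda_r$ be a link of Legendrian spheres in a connected
contact manifold. One can slide each of $\Lambda_1,\ldots,\Lambda_r$ once over
the handle attached along $\Lambda_0$, with either sign, so that the $r$
resulting spheres form a loose link. (The loose charts may meet~$\Lambda_0$.)
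\end{enumerate}

The homotopy in (H2) moves the contact structure on the convex end. Applying
Gray's theorem there gives the following consequence:
\begin{equation}
\label{eqn:flex}
\begin{gathered}
\text{if $A,A'$ are flexible and $[A']=\gamma[A]$ for a formal product $\gamma$,}\\
\text{then $A'=gA$ for a contactomorphism $g$ with $[g]=\gamma$.}
\end{gathered}
\end{equation}

\subsection{Stacking}
\label{sec:stack}

The \defin{trace} $\tr(A)\subset N$ of a cobordism $A:N\to P$ is the set of points
whose forward Liouville trajectory converges to a critical point. It depends on
the Weinstein structure, not only on its equivalence class. Stable manifolds are
isotropic, also at birth-death points \cite[Chapter~11]{CE}, so $\tr(A)$ is a
finite union of isotropic submanifolds. Reaching the convex end is an open
condition on a trajectory. Hence $\tr(A)$ is compact, and a compact set that
misses it also misses the traces of all nearby Weinstein structures. The
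Liouville flow embeds $N\setminus\tr(A)$ into $P$ as a contact manifold.

Suppose $A_1,\ldots,A_r$ have concave end $N$ and pairwise disjoint traces $K_i$.
Complete $A_i$ at both ends to $\widehat A_i$, with a proper Lyapunov function
$\varphi_i:\widehat A_i\to\RR$. The trajectories through $N$ form an open copy of
the symplectization $SN$ in~$\widehat A_i$. For a compact set
$K\subset N\setminus K_i$, the union $SK$ of the trajectories through $K$ is
closed in~$\widehat A_i$. Glue the Liouville manifolds
$$
\widehat A_i\setminus\bigcup_{j\ne i}SK_j,\qquad i=1,\ldots,r,
$$
along their common open subset $S\big(N\setminus\bigcup_jK_j\big)$.

Choose a partition of unity $(\rho_i)$ on $N$ with $\rho_i=1$ near~$K_i$. It
extends to a smooth flow-invariant partition of unity on the glued space, with
$\rho_i=1$ on $\widehat A_i\setminus SN$. These functions separate any two points
that do not lie in a common piece, so the glued space is Hausdorff. For any
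constants $C_i$, the function
$$
\varphi=\sum_i\rho_i\cdot(\varphi_i+C_i)
$$
is a proper Lyapunov function on it. Truncating $\varphi$ gives a cobordism with
concave end $N$, called the \defin{stack} of the~$A_i$
(cf.~\cite{Lazarev:maximal}).

For $J\subset\{1,\ldots,r\}$, let $N_J$ be the convex end of the stack of
$(A_j)_{j\in J}$. If the $C_j$ with $j\in J$ are much smaller than the remaining
constants, then a sublevel set of $\varphi$ is equivalent to that smaller stack.
Indeed, the two have the same completion, and Lyapunov functions for one
Liouville field can be interpolated linearly. Widely separated constants
therefore cut the stack into cobordisms
$$
N_J\to N_{J\cup\{i\}},\qquad i\notin J.
$$
We call such a cobordism the \defin{transplant} of $A_i$ along $(A_j)_{j\in J}$.
Moving $C_i$ past $C_{i'}$ is a Weinstein homotopy, so for $i,i'\notin J$,
\begin{equation}
\label{eqn:square}
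\big(N_J\to N_{J\cup\{i\}}\to N_{J\cup\{i,i'\}}\big)
=\big(N_J\to N_{J\cup\{i'\}}\to N_{J\cup\{i,i'\}}\big).
\end{equation}
The transplant of a handle is the handle attached along the image of its
attaching sphere. The construction can be done smoothly in families as long as the
traces remain disjoint, and the manifolds $N_J$ are then identified by Gray's
theorem.

When a Legendrian link does meet the trace during a homotopy, its image in the
convex end jumps. In the following situation the jump cannot be seen formally.

\begin{lemma}
\label{lemma:hudson}
Let $Y_\tau$, $\tau\in[0,1]$, be a Weinstein homotopy with fixed ends on a
manifold $Y$ obtained from a product by attaching $1$-handles. If a Legendrian
link in the concave end misses $\tr(Y_0)$ and $\tr(Y_1)$, then its two images in
the convex end are formally isotopic.
\end{lemma}
\begin{proof}
For $\tau=0,1$, the trajectories through the link sweep out disjoint embedded
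cylinders $S^{n-1}\times[0,1]$ in~$Y$. The flow trivializes a neighborhood of
these cylinders, together with the almost complex structure up to homotopy. Since
$n+1<2n$, we may move the cylinders off the cores of the $1$-handles. The
complement of a neighborhood of those cores is a product, in which the cylinders
form a concordance of codimension $n\ge3$. By Hudson's theorem \cite{Hudson},
this concordance is ambient isotopic, relative to its lower end, to a product.
After this isotopy, the trivialized neighborhood yields a formal isotopy from the
link in the lower end of the product to its image. The almost complex structures
of $Y_0$ and $Y_1$ are homotopic relative to the boundary, so the two formal
isotopies can be concatenated.
\end{proof}

\subsection{Stabilizations}
\label{sec:stab}

We first record that Lazarev's splitting \cite[Theorem~1.5]{Lazarev:simplify} is
local.

\begin{lemma}
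\label{lemma:local}
Let $h$ be a critical handle attached along $\Lambda$, and let $U$ be a tubular
neighborhood of~$\Lambda$. There is a Weinstein homotopy from $h$ to $tk$,
supported in the part of the cobordism lying over $U$, such that $k$ is a critical
handle along a sphere that is loose in~$U$, and $t$ consists of two handles that
cancel smoothly over~$U$. In particular, the trace stays in $U$ throughout.
\end{lemma}
\begin{proof}
Below $h$ and over a ball in $U\setminus\Lambda$, create a cancelling pair of
handles $p,q$ of indices $n-1$ and~$n$. Let $U'$ be the result of the surgery on
$U$ defined by~$p$. Slide $\Lambda$ over $q$ twice inside~$U'$, with opposite
signs, using (H5) for the second slide. The resulting sphere is loose in~$U'$, and
its intersection number with the belt sphere of $p$ is zero.

Both $U'$ and the complement of this belt sphere in $U'$ are simply connected,
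because $n\ge3$. So the Whitney trick applies, and by (H1) we can move the sphere
by a Legendrian isotopy until it is loose in the complement of the belt sphere.
Now lower its handle below $p$ and call it~$k$. The attaching sphere of $q$ still
meets the belt sphere of $p$ algebraically once. By the Whitney trick again, $p$
and $q$ cancel smoothly.
\end{proof}

\begin{lemma}[cf.~\cite{Lazarev:simplify,Lazarev:maximal}]
\label{lemma:amalgam}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every cobordism can be written as $A=tA^\flat$, with $A^\flat$ flexible and
$t$ smoothly trivial.
\item If $A_1$ and $A_2$ are similar, then $t_1A_1=t_2A_2$ for some smoothly
trivial $t_1,t_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), order the handles by index and apply Lemma~\ref{lemma:local} to the
critical ones, in disjoint neighborhoods. Let $A^\flat$ consist of the original
subcritical handles and the handles~$k$.

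For (b), part (a) and \eqref{eqn:flex} give $A_i=t_i'A^\flat$ with one and the
same~$A^\flat$. After a small contact isotopy, the traces of $t_1'$ and $t_2'$ are
disjoint, since $2(n-1)<2n-1$. Then \eqref{eqn:square} gives $t_1t_1'=t_2t_2'$,
where $t_1$ and $t_2$ are the transplants of $t_2'$ and~$t_1'$. These are smoothly
trivial by \cite[Theorem~1.1]{Lazarev:maximal}.
\end{proof}

A \defin{stabilization} of a connected contact manifold $R$ is a cobordism similar
to the handle attached along the standard Legendrian unknot in a Darboux ball
of~$R$. Composing a stabilization on either side with a smoothly trivial cobordism
gives a stabilization, because the standard unknot is determined up to formal
isotopy by the almost contact structure. For cobordisms $F,G$ with the same ends
and with connected convex end, write
$$
F\simeq G\qquad\text{if $vF=vG$ for some stabilization $v$.}
$$
This relation is preserved by precomposition with any cobordism. Moreover,
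$tF\simeq tG$ implies $F\simeq G$ if $t$ is smoothly trivial.

\begin{lemma}
\label{lemma:any}
If $F\simeq G$, then for \emph{every} stabilization $b$ there is a smoothly
trivial $t$ with $tbF=tbG$. Consequently $\simeq$ is an equivalence relation, and
any finitely many cobordisms in one class are made equivalent by a single
stabilization.
\end{lemma}
\begin{proof}
Suppose $vF=vG$. Lemma~\ref{lemma:amalgam}(b) gives $tb=t'v$, which proves the
first claim. Since $tb$ is again a stabilization, the other claims follow by
applying the first one repeatedly.
\end{proof}

\begin{lemma}[cf.~\cite{Lazarev:simplify}]
\label{lemma:single}
Every stabilization $v$ of $R$ is equivalent to a single critical handle, attached
along a sphere that is formally isotopic to the standard unknot.
\end{lemma}
\begin{proof}
Let $k$ be the handle along a loose sphere $\Lambda_0\subset R$ formally isotopic
to the standard unknot. By Lemma~\ref{lemma:amalgam}(a) and \eqref{eqn:flex}, we
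have $v=tk$ with $t$ smoothly trivial. Order the handles of $tk$ by index, and use
(H5) to slide the critical handles of $t$ over~$k$. Let $v_1$ be the union of all
the handles other than~$k$. It is flexible, and $v$ is obtained from it by
attaching one handle along the image of~$\Lambda_0$.

Since $n\ge3$, both $v_1$ and its ends have the fundamental group $\pi$ of~$R$. In
the handle chain complex of $(v,R)$ over $\ZZ\pi$, the handle $k$ is a cycle, and
the slides only add multiples of $k$ to other basis elements. The chain complex of
$(v_1,R)$ is therefore isomorphic, as a based complex, to that of~$t$. So $v_1$ is
an $s$-cobordism, and hence smoothly trivial. By \eqref{eqn:flex}, it is equivalent
to a contactomorphism. Thus $v$ is equivalent to a single handle, and
Lemma~\ref{lemma:hudson} identifies the formal isotopy class of its attaching
sphere.
\end{proof}

By the last two lemmas, Theorem~\ref{thm:one} reduces to showing that formally
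equivalent cobordisms satisfy $F\simeq G$.

\subsection{Overtwisted summands}

The letter $e$ will denote a cobordism consisting of $1$-handles that join the
components of its concave end into their connected sum. The next lemma uses two
overtwisted summands. The first makes the cobordisms flexible, and the second
controls the convex end.

\begin{lemma}
\label{lemma:ot}
Let $F,G:Q\to M$ be formally equivalent, with $M$ connected, and let $O'$ be a
connected overtwisted contact manifold. Then
$$
e\,(F\amalg\id_{O'}\amalg\id_{O'})=e\,(G\amalg\id_{O'}\amalg\id_{O'}).
$$
\end{lemma}
\begin{proof}
Consider first $A=e(F\amalg\id_{O'})$ and $A'=e(G\amalg\id_{O'})$, whose convex end
is $M\#O'$. Order their handles by index. The critical handles are then attached
to a connected sum with $O'$, away from the summand~$O'$. We can enclose their
attaching spheres in disjoint connected open sets, each containing an overtwisted
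disk of~$O'$. By (H4), both $A$ and $A'$ are flexible.

Apply (H2) to the path given by the formal equivalence, which is constant at both
ends. The resulting homotopy induces a loop $\xi_\tau$ of contact structures on
$M\#O'$, and this loop is contractible among almost contact structures. We have
$A'=gA$, where $g$ is the contactomorphism that Gray's theorem associates to the
loop. The contact isotopy class of $g$ depends only on the homotopy class of the
loop among contact structures.

Restriction to germs at a point defines fibrations on the spaces of contact and of
almost contact structures. By the parametric Darboux theorem, their bases are
weakly homotopy equivalent. We may therefore assume that both the loop and its
contraction are constant on a Darboux ball. Then $g$ is the identity on this ball.

Form the connected sum with the second copy of $O'$ inside the ball. The loop and
its contraction extend by a constant over the new summand, which contains an
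overtwisted disk. By (H3), the extended loop is contractible among contact
structures. Hence $g\#\id$ is contact isotopic to the identity, and
\[
e(A'\amalg\id_{O'})=(g\#\id)\,e(A\amalg\id_{O'})=e(A\amalg\id_{O'}).\qedhere
\]
\end{proof}

\subsection{Parallel handles}
\label{sec:parallel}

Let $B:\emptyset\to N$ be the subcritical domain whose completion is
$T^*S^{n-1}\times\CC$, and let $L\subset N$ be the standard Legendrian sphere that
cancels its $(n-1)$-handle. Attaching a handle along $L$ turns $B$ into the
standard ball, and the belt sphere of that handle is the standard unknot. The
sphere $L$ is loose (see \cite{CM,CMP}). By (H4), contact $(+1)$-surgery on $L$
gives an overtwisted manifold~$O$. Reversing the surgery, we obtain a critical
handle
$$
h:O\to N
$$
with belt sphere~$L$.

We take $h$ to be modelled on $\RR^n\times\RR^n$ with Liouville form
$\lambda=2x\cdot dy+y\cdot dx$, whose flow is
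$(x,y)\mapsto(e^{2u}x,e^{-u}y)$. The flow identifies a neighborhood of the
attaching sphere in $O$ with a neighborhood of $\{x=0\}$ in $\{|y|=1\}$. Write
$x=zy+p$ there, with $p\perp y$. Then $\lambda$ restricts to $dz+p\cdot dy$. For
$|s|<\epsilon$, with $\epsilon$ small, let
$$
\Lambda_s:=\{z=s,\ p=0\}\subset O.
$$
These are disjoint Legendrian spheres, and $\Lambda_0$ is the attaching sphere
of~$h$.

\begin{lemma}
\label{lemma:sard}
If $O$ is a component of the concave end of a cobordism~$A$, then $\Lambda_s$
misses $\tr(A)$ for an open and dense set of values of~$s$.
\end{lemma}
\begin{proof}
Openness holds because $\tr(A)$ is compact. Let $K$ be one of the isotropic
submanifolds that make up $\tr(A)$. At a point of $K\cap\Lambda_s$ we have $p=0$,
so $dz$ vanishes on the tangent space of~$K$. Thus $s$ is a critical value of
$z|_K$, and Sard's theorem applies.
\end{proof}

Extend the translation $z\mapsto z+s$ to a contact isotopy $\psi_s$ of~$O$, and put
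$h^s:=h\,\psi_s^{-1}:O\to N$. This is a handle attached along $\Lambda_s$, with
convex end~$N$. For $s\ne r$, let $N_{s,r}=N_{r,s}$ be the convex end of the stack
of $h^s$ and~$h^r$, and let
$$
c_{s,r}:N\to N_{s,r}
$$
be the transplant of $h^r$ along~$h^s$. Part (b) of the next lemma plays the role
of the Hurwitz move on two equal vanishing cycles.

\begin{lemma}
\label{lemma:swap}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The attaching sphere of $c_{s,r}$ is Legendrian isotopic to~$L$. In
particular, $N_{s,r}$ is the standard contact sphere. For $w\ne s,r$, the image of
$\Lambda_w$ in $N_{s,r}$ is the standard unknot.
\item There is a contactomorphism $\theta$ of $N$ such that
$c_{s,r}=c_{r,s}\,\theta$ whenever $s<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the model for $h^s$, the sphere $\Lambda_{s+\delta}$ consists of the points
$(\delta y,y)$ with $|y|=1$. For $\delta\ne0$, the flow takes these to the points
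$$
\big(\operatorname{sign}(\delta)\,y,\ |\delta|^{1/2}y\big)\in\{|x|=1\}.
$$
With $|\delta|^{1/2}$ as the parameter, this family extends smoothly from either
side to the belt sphere $\{|x|=1,\ y=0\}$. The two limiting parametrizations differ
by the symmetry $(x,y)\mapsto(-x,-y)$ of the model. This proves that $c_{s,r}$ is
attached along a sphere isotopic to~$L$. In the same way, the image of $\Lambda_w$
in $N_{s,r}$ is isotopic to the belt sphere of an adjacent handle. That is the
standard unknot, so (a) holds.

Now let $w$ run from $s$ to~$r$. The images of $\Lambda_w$ give a Legendrian isotopy
in $N_{s,r}$ between the parametrized belt spheres of $c_{r,s}$ and~$c_{s,r}$. By
the Legendrian neighborhood theorem, a contact isotopy of $N_{s,r}$ matches the
model neighborhoods of these spheres. The completion of either cobordism is the
union of the symplectization of $N_{s,r}$ and a flow-invariant neighborhood of the
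origin in the model, glued along the trajectories through such a model
neighborhood. So we obtain an isomorphism between the two completions. It induces
a contactomorphism $\theta$ of the concave ends, and interpolating the Lyapunov
functions gives $c_{s,r}=c_{r,s}\theta$. The pair $(c_{s,r},c_{r,s})$ varies
smoothly over the connected set $\{s<r\}$, so one $\theta$ works for all pairs.
\end{proof}

We will not need to know what $\theta$ is. We now prove that $F\simeq G$, beginning
with the case in which the cobordisms have no topology.

\subsection{The smoothly trivial case}
\label{sec:trivial}

\begin{prop}
\label{prop:main}
If $F,G:Q\to M$ are smoothly trivial and formally equivalent, and $M$ is connected,
then $F\simeq G$.
\end{prop}

\begin{proof}
Let $P:=M\#N\#N$, and define cobordisms from $Q\amalg N\amalg N$ to $P$ by
$$
\widetilde F:=e(F\amalg\id_N\amalg\id_N),\qquad
\widetilde G:=e(G\amalg\id_N\amalg\id_N).
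$$
Let $\theta_1,\theta_2$ be the commuting contactomorphisms of $Q\amalg N\amalg N$
given by $\theta$ on the first and on the second copy of~$N$.

\smallskip
\emph{Step 1: The homotopy.}
Put $I:=(\epsilon/2,\epsilon)$, and choose a tubular neighborhood $U$ of $\Lambda_0$
that misses $\Lambda_s$ for all $s\in I$. Place the feet of $e$ in $N$ on trajectories
of $h$ that start outside $U$ and outside all the~$\Lambda_s$.
Lemma~\ref{lemma:local} gives $h=tk$, with $k:O\to O'$ and $t:O'\to N$. The attaching
sphere of $k$ is loose, so by (H1) it can be moved off an overtwisted disk in~$O$.
Hence $O'$ is overtwisted.

Take the equivalence in Lemma~\ref{lemma:ot} and compose it with the transplant of
$\id_M\amalg t\amalg t$ along~$e$. By \eqref{eqn:square}, this gives
$$
e(F\amalg t\amalg t)=e(G\amalg t\amalg t).
$$
Let $Y_\tau$, $\tau\in[1,2]$, be a Weinstein homotopy realizing this equivalence.
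Since $F$ and $t$ are smoothly trivial, its underlying manifold is a product with two
$1$-handles attached. We now define a Weinstein homotopy
$$
Z_\tau:Q\amalg O\amalg O\to P,\qquad\tau\in[0,3],
$$
from $Z_0=\widetilde F(\id_Q\amalg h\amalg h)$ to
$Z_3=\widetilde G(\id_Q\amalg h\amalg h)$. On $[0,1]$, deform both copies of $h$ to
$tk$ by Lemma~\ref{lemma:local}. On $[1,2]$, put
$Z_\tau=Y_\tau(\id_Q\amalg k\amalg k)$. On $[2,3]$, deform both copies of $tk$ back
to~$h$.

For $s=(s_1,s_2)\in I^2$, consider the link formed by $\Lambda_{s_1}$ in the first copy
of $O$ and $\Lambda_{s_2}$ in the second. Call $(\tau,s)$ \defin{regular} if this link
misses $\tr(Z_\tau)$. The regular pairs form an open set. By the choice of $U$, every
pair with $\tau\in[0,1]\cup[2,3]$ is regular. By Lemma~\ref{lemma:sard}, the regular
values of $s$ for any fixed $\tau$ form a product of two dense subsets of~$I$.

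\smallskip
\emph{Step 2: Dividing by the handles.}
For regular $(\tau,s)$, stack $Z_\tau$ with the handles $h^{s_1}$ and $h^{s_2}$, and
let $R$ be the convex end. Let
$$
D:Q\amalg N\amalg N\to R\qquad\text{and}\qquad a:P\to R
$$
be the transplant of $Z_\tau$ along the two handles and the transplant of the two
handles along~$Z_\tau$, respectively. Define
$$
\hH(\tau,s):=\big\{H:Q\amalg N\amalg N\to P\ \big|\ D\simeq aH\big\}.
$$
The pair $(D,a)$ varies smoothly, so $\hH$ is locally constant on the set of regular
pairs.

We can find an element of $\hH(0,s)$ directly. In the stack for $\tau=0$, the handles
$h^{s_i}$ can be placed below the two copies of~$h$, between them and~$\widetilde F$,
or above~$\widetilde F$. Let $E$ be the part of the stack that carries the critical
points of $\widetilde F$ in the first two positions. The first position, and a
comparison of the last two, give
$$
D=E\,(\id_Q\amalg c_{s_1,0}\amalg c_{s_2,0}),\qquad
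a\widetilde F=E\,(\id_Q\amalg c_{0,s_1}\amalg c_{0,s_2}).
$$
By Lemma~\ref{lemma:swap}(b), $a\widetilde F=D\,\theta_1\theta_2$. The same reasoning
applies at $\tau=3$, so
\begin{equation}
\label{eqn:ends}
\widetilde F(\theta_1\theta_2)^{-1}\in\hH(0,s),\qquad
\widetilde G(\theta_1\theta_2)^{-1}\in\hH(3,s).
\end{equation}

\smallskip
\emph{Step 3: Switching between parallel copies.}
Suppose $\tau\in[1,2]$, and let $(\tau,s)$ and $(\tau,s')$ be regular pairs that differ
only in the $i$th coordinate, with $s_i<s_i'$. We claim that
\begin{equation}
\label{eqn:switch}
\hH(\tau,s')=\hH(\tau,s)\,\theta_i^{-1}.
\end{equation}
Take $i=1$, and let $(D,a,R)$ and $(D',a',R')$ be the data from Step~2. Stack $Z_\tau$
with all three handles $h^{s_1}$, $h^{s_1'}$ and~$h^{s_2}$, and let $R''$ be the convex
end. Let $b:R\to R''$ be the transplant of $h^{s_1'}$, let $b':R'\to R''$ be the
transplant of $h^{s_1}$, and let $D''$ be the transplant of~$Z_\tau$, in each case along
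all the other members of the stack. Then \eqref{eqn:square} gives
$$
ba=b'a',\qquad
bD=D''(\id_Q\amalg c_{s_1,s_1'}\amalg\id_N),\qquad
b'D'=D''(\id_Q\amalg c_{s_1',s_1}\amalg\id_N).
$$
Together with Lemma~\ref{lemma:swap}(b), this yields
\begin{equation}
\label{eqn:pair}
ba=b'a',\qquad bD=b'D'\theta_1.
\end{equation}

The key point is that \emph{$b$ and $b'$ are stabilizations}. To see this, consider the
image in $P$ of the link $\Lambda_{s_1}\cup\Lambda_{s_1'}\cup\Lambda_{s_2}$. At time $0$,
Lemma~\ref{lemma:swap}(a) shows that surgery on the images of $\Lambda_{s_1}$ and
$\Lambda_{s_2}$ turns $P$ into~$M$, and turns the image of $\Lambda_{s_1'}$ into the
standard unknot. The same holds with $s_1$ and $s_1'$ exchanged. During the time interval
$[0,1]$, the image of the link moves by a Legendrian isotopy. During $[1,\tau]$, the link
passes through the fixed cobordism $\id_Q\amalg k\amalg k$ before it enters the moving
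part. Lemma~\ref{lemma:hudson}, applied to the homotopy from $Y_1$ to~$Y_\tau$, shows that
its images at times $1$ and $\tau$ are formally isotopic. So, up to formal products at
both ends, $b$ and $b'$ are handles along the standard unknot.

Now let $H\in\hH(\tau,s)$. By Lemma~\ref{lemma:any}, there is a smoothly trivial $t'$ with
$t'bD=t'baH$. By \eqref{eqn:pair}, this reads
$$
(t'b')\,D'\theta_1=(t'b')\,a'H.
$$
Since $t'b'$ is a stabilization, $H\theta_1^{-1}\in\hH(\tau,s')$. The reverse inclusion is
proved in the same way, with $b$ and $b'$ exchanged. This proves~\eqref{eqn:switch}.

\smallskip
\emph{Step 4: Conclusion.}
Let $\hH_0$ be the constant value of $\hH$ on $[0,1]\times I^2$. Applying
\eqref{eqn:switch} at $\tau=1$ gives
\begin{equation}
\label{eqn:invariant}
\hH_0\,\theta_i=\hH_0,\qquad i=1,2.
\end{equation}
For fixed $\tau\in[1,2]$, one can pass between any two regular values of $s$ by changing
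one coordinate at a time. By \eqref{eqn:switch} and \eqref{eqn:invariant}, if
$\hH(\tau,s)=\hH_0$ for one regular~$s$, then the same holds for all of them. Every $\tau$
has a neighborhood on which some fixed $s$ is regular, and $\hH$ is locally constant. So
the set of $\tau\in[1,2]$ with this property is open and closed, and it contains~$1$.
Hence $\hH=\hH_0$ at $\tau=2$, and therefore on all of $[2,3]\times I^2$.

By \eqref{eqn:ends} and \eqref{eqn:invariant}, both $\widetilde F$ and $\widetilde G$ belong
to~$\hH_0$. Evaluating $\hH_0$ at $\tau=0$, we obtain
$$
a\widetilde F\simeq D\simeq a\widetilde G,
$$
where $a$ consists of handles along the two copies of $L$ in $P=M\#N\#N$. Precomposing with
$\id_Q\amalg B\amalg B$ gives
$$
t''F\simeq t''G,\qquad\text{where }\ t'':=a\,e\,(\id_M\amalg B\amalg B).
$$
The handles of $a$ turn both copies of $B$ into balls, which cancel the $1$-handles
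of~$e$. Thus $t''$ is smoothly trivial, and $F\simeq G$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $F$ and $G$ be formally equivalent cobordisms with convex end~$M$. Their concave end
may be empty. By Lemma~\ref{lemma:amalgam}(a), write $F=tF^\flat$ and $G=t'G^\flat$. Then
$$
[G^\flat]=[t']^{-1}[t]\,[F^\flat].
$$
By \eqref{eqn:flex}, there is a contactomorphism $g$ with $G^\flat=gF^\flat$ and
$[t'g]=[t]$. The cobordisms $t$ and $t'g$ are smoothly trivial and formally equivalent, so
$t\simeq t'g$ by Proposition~\ref{prop:main}. Precomposing with $F^\flat$ gives
$F\simeq G$.

In particular, $W_1\simeq\cdots\simeq W_m$. By Lemma~\ref{lemma:any}, there is one
stabilization $v$ with $vW_1=\cdots=vW_m$. By Lemma~\ref{lemma:single}, $v$ is a single
handle attached along a sphere formally isotopic to the standard unknot.
\end{proof}

\subsection{Chern numbers}

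The passage from bordism to formal equivalence is differential topology. It goes back to
Kreck \cite{Kreck}, whose methods were applied to Stein fillings in \cite{BCS}. We use the
following form of the result, which is the degree zero case of the theorems of Galatius and
Randal-Williams \cite[\S7]{GRW1}, \cite[Theorem~1.5]{GRW2} for the tangential structure
$BU(n)\to BO(2n)$.

\begin{enumerate}[label=(H\arabic*),start=6]
\item There is an integer $g_0$ with the following property. Let $W,W'$ be compact almost
complex manifolds of dimension $2n\ge6$, with the same nonempty boundary and the same
structure along it. Suppose that their classifying maps to $BU(n)$ are $n$-connected, and that
each contains $g_0$ disjoint copies of $(S^n\times S^n)\setminus\operatorname{int}D^{2n}$ with
its standard structure. If $d(W,W')=0$, then $W$ and $W'$ are formally equivalent.
\end{enumerate}

In the cited theorems, the difference of $W$ and $W'$ lies in $\pi_0MTU(n)$. This group is
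$\Omega^U_{2n}$: the map $BU(n)\to BU$ is $(2n+1)$-connected, so the induced map
$MTU(n)\to\Sigma^{-2n}MU$ of Thom spectra is $1$-connected.

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Starting from $[0,1]\times M$, surgery below the middle dimension produces a stably complex
cobordism, with handles of index at most~$n$, whose classifying map to $BU$ is $n$-connected.
Since $SO(2n)/U(n)\to SO/U$ is $(2n-1)$-connected, its stable complex structure comes from an
almost complex structure extending the given one along~$M$. Add $g_0$ standard summands
$S^n\times S^n$, each consisting of two $n$-handles. By Eliashberg's existence theorem
\cite[Theorem~13.1]{CE}, the resulting almost complex structure is homotopic, relative to~$M$,
to that of a Weinstein cobordism~$X$. This construction depends only on~$M$.

If $W$ is a Weinstein filling of~$M$, then the pair $(W,M)$ is $(n-1)$-connected, and hence so
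is $(W\cup X,X)$. Since $X\to BU(n)$ is $n$-connected, it follows that $W\cup X\to BU(n)$ is
$n$-connected. Moreover, for any cobordism $V$ with concave end $M$,
\begin{equation}
\label{eqn:d}
d(W\cup V,W'\cup V)=d(W,W'),
\end{equation}
because $V\times[0,1]$ is a bordism, relative to the boundary, from the double of $V$ along its
convex end to $M\times[0,1]$.

Assume (i). By \eqref{eqn:d} and (H6), the fillings $W_i\cup X$ are formally equivalent, so
Theorem~\ref{thm:one} gives~(ii). Clearly (ii) implies~(iii). Finally, equivalent fillings
have $d=0$, since a double is null-bordant. So (iii) implies (i) by~\eqref{eqn:d}.
\end{proof}

\end{document}
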